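# A METRIC PROHOROV SPACE WITH A NON-PROHOROV OPEN IMAGE

Claude

*Autonomous unpublished manuscript*

A space is called Prohorov if every weakly compact set of Radon probability measures on it is uniformly tight. Complete metric spaces have this property, and so do their open continuous images. Topsøe's problem asks whether an open continuous image of an arbitrary Prohorov space is Prohorov.

We show that the answer is negative, even for metric domains. Under any one of three hypotheses on cardinal invariants, the image can be a set of reals. Under Martin's axiom, the domain can be a set of reals as well.

**1. Introduction.** Prohorov (1956) proved that a weakly compact set of probability measures on a Polish space is uniformly tight. Some hypothesis on the space is needed. Davies (1971) found a subset of the plane on which the conclusion fails, and Preiss (1973) showed that it fails on the rationals. No general topological description of the spaces where it holds is known [see Bogachev (2007), Section 8.10, and Krupski (2020)]. Much of the theory therefore concerns operations that preserve the property.

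Perfect maps preserve it, and arbitrary continuous maps do not. The question for open continuous maps is attributed to Topsøe (1974), and we know of no earlier answer.

The closest results are positive. Gutev and Valov (2009) prove that sieve-complete spaces are Prohorov, which covers all open images of complete metric spaces. Bouziad (1996) proves that completely regular consonant spaces are Prohorov, and consonance passes to open images. Moreover, for large classes of spaces an open map induces an open map of the spaces of measures [see Eifler (1976) and Bogachev and Kolesnikov (2002)].

We construct a metric space in which every closed separable subspace is Polish, together with an open continuous map onto a first countable Lindelöf space that is not Prohorov. The domain is Prohorov, so this answers the question. It also shows that, in the positive result on open images of complete metric spaces, completeness of the closed separable subspaces does not suffice. Only the usual axioms of set theory (ZFC) are used.

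We then ask how close to the classical setting a counterexample can be. The image can be a subspace of the Cantor set whenever $\mathfrak d\le\aleph_2$ or $\mathfrak b=\mathfrak d$. Under the continuum hypothesis or Martin's axiom, both spaces can be subspaces of the Cantor set. If no countability condition is imposed on the domain, every completely regular space is an open image of a Prohorov space.

Section 2 fixes the terminology and describes a way to produce open maps. Section 3 presents the main example. Section 4 contains the results on sets of reals and on general spaces. The proofs are collected in the Appendix.

**2. Basic concepts.** All spaces are completely regular and Hausdorff. We write $\omega$ for the nonnegative integers, $\omega+1=\omega\cup\{\infty\}$ for their one-point compactification, and $C=\{0,1\}^\omega$ for the Cantor set.

Let $P(X)$ be the set of Radon probability measures on $X$, with the weak topology. We use the following standard facts [see Bogachev (2007), Chapter 8].

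- (F1) If $F\subset X$ is closed, then $\mu\mapsto\mu(F)$ is upper semicontinuous.
- (F2) If $X$ is a subspace of $L$, then $P(X)$ is naturally homeomorphic to the set of $\mu\in P(L)$ that are carried by a $\sigma$-compact subset of $X$.
- (F3) $P(X)$ is compact if $X$ is compact, and metrizable if $X$ is metrizable.

DEFINITION 1. A set $\mathcal K\subset P(X)$ is *uniformly tight* if for every $\varepsilon>0$ there is a compact $A\subset X$ with $\mu(A)\ge1-\varepsilon$ for all $\mu\in\mathcal K$. The space $X$ is *Prohorov* if every compact subset of $P(X)$ is uniformly tight.

By (F2), a closed subspace of a Prohorov space is Prohorov.

2.1. *Unfolding an increasing union.* An *index set* is an ordinal of uncountable cofinality, or a product of two such ordinals ordered coordinatewise. Every sequence $x$ in an index set $J$ has a supremum $\sup x\in J$. We give $J$ the discrete topology, so that $J^\omega$ is completely metrizable.

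DEFINITION 2. Let $Z$ be the union of an increasing family $(Z_j)_{j\in J}$ of subspaces, where $J$ is an index set. The *unfolding* of this family is the subspace
$$X=\{(x,z)\in J^\omega\times Z: z\in Z_{\sup x}\}.$$

The projection of $X$ onto $Z$ is always open (Lemma A.1). The device of stratifying $\omega_1^\omega$ by $\sup x$ is familiar from the work of Stone (1963).

2.2. *Hausdorff's gap.* Write $a\subset^*b$ if $a\setminus b$ is finite. Hausdorff (1936) constructed sets $a_\alpha,b_\alpha\subset\omega$, $\alpha<\omega_1$, such that
$$a_\alpha\subset^*a_\beta\subset^*b_\beta\subset^*b_\alpha\qquad\text{for }\alpha<\beta,$$
while no $t\subset\omega$ satisfies $a_\alpha\subset^*t\subset^*b_\alpha$ for all $\alpha$.

Identify subsets of $\omega$ with points of $C$. The sets
$$T_\alpha=\{t\in C:a_\alpha\subset^*t\subset^*b_\alpha\}$$
are nonempty $F_\sigma$ sets, and they decrease to the empty set. After passing to a cofinal subsequence, we can choose $t_\alpha\in T_\alpha\setminus T_{\alpha+1}$ for every $\alpha<\omega_1$. Then
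$$t_\beta\in T_\alpha\quad\text{if and only if}\quad\alpha\le\beta.\tag{2.1}$$

**3. A non-Prohorov open image.** We first define the image, a variant of the Alexandroff duplicate of $C$. For $\beta<\omega_1$, let $K_\beta=\{\beta\}\times(\omega+1)$. Let $K$ be the disjoint union of $C$ and all the sets $K_\beta$. Define $\pi:K\to C$ to be the identity on $C$ and to have the constant value $t_\beta$ on $K_\beta$.

Each $K_\beta$ is open in $K$ and carries the topology of $\omega+1$. The basic neighborhoods of a point $c\in C$ are
$$\begin{cases}\pi^{-1}(V)\setminus K_\beta,&\text{if }c=t_\beta,\\ \pi^{-1}(V),&\text{if }c\text{ is none of the points }t_\beta,\end{cases}$$
where $V$ is a clopen neighborhood of $c$ in $C$.

The space $K$ is Hausdorff, first countable and zero-dimensional. The map $\pi$ is continuous, and each $K_\beta$ is clopen. Finitely many basic neighborhoods that cover $C$ also cover all but finitely many $K_\beta$. Hence $K$ is compact, and its subspace
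$$Z=K\setminus\{(\beta,\infty):\beta<\omega_1\}$$
is Lindelöf.

The sets $Z_\alpha=Z\setminus\pi^{-1}(T_\alpha)$ increase to $Z$. Let $X$ be their unfolding:
$$X=\{(x,z)\in\omega_1^\omega\times Z:\pi(z)\notin T_{\sup x}\}.\tag{3.1}$$

THEOREM 1. *The space $X$ is metrizable, and each of its closed separable subspaces is Polish. In particular, $X$ is Prohorov. The projection of $X$ onto $Z$ is open and continuous, and $Z$ is not Prohorov.*

The idea of the proof is as follows. A compact subset of $Z$ must omit a tail of every sequence $K_\beta$. For countably many sequences, the tails can be chosen so that their total mass is small, uniformly over a given compact set of measures. For uncountably many, infinitely many tails start at the same place, and a measure can spread all of its mass over them.

This obstruction cannot occur in $X$. A compact set of measures on $X$ involves only countably many ordinals. By (2.1) and (3.1), it then involves only countably many of the sequences $K_\beta$.

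3.1. *Discussion of consonance.* A family $\mathcal H$ of open sets is *Scott open* if it is closed under open supersets, and every union of open sets that belongs to $\mathcal H$ has a finite subunion in $\mathcal H$. A space is *consonant* if, for every such $\mathcal H$ and every $U\in\mathcal H$, some compact subset of $U$ has all its open neighborhoods in $\mathcal H$.

Bouziad (1996) proved that consonant spaces are Prohorov. The converse fails for our example.

COROLLARY 1. *The metrizable Prohorov space $X$ is not consonant.*

3.2. *Limitations of the main result.* The image in Theorem 1 is not metrizable, and the domain is not separable. Section 4 removes these features under additional axioms, but not in ZFC alone. A separable metrizable domain would be a separable metrizable Prohorov space that is not Polish, and we know of no such space in ZFC [for a closely related question, see Bogachev (2007), page 225].

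Known results also rule out Borel images. Suppose that a metrizable Prohorov space maps openly and continuously onto a coanalytic set $Y$ of reals that is not Polish. By Hurewicz's theorem, $Y$ contains a closed copy $Q$ of the rationals [Kechris (1995), Theorem 21.18]. The preimage of $Q$ is Prohorov, so by Preiss's theorem it contains no closed copy of the rationals. A metrizable space with no such copy is Baire [see Debs (1988)]. Then its open image $Q$ is Baire, which is false.

**4. Additional results.** We use the standard cardinal invariants [see Bartoszyński and Judah (1995)]:

- $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a cofinal subset of $\omega^\omega$ under eventual domination $\le^*$.
- $\operatorname{cov}(\mathcal M)$ is the least number of meager sets that cover the line.
- $\operatorname{add}(\mathcal N)$ is the least number of null sets whose union is not null.

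With $\mathfrak c=2^{\aleph_0}$, we have
$$\aleph_1\le\operatorname{add}(\mathcal N)\le\operatorname{cov}(\mathcal M)\le\mathfrak d\le\mathfrak c.$$

4.1. *A set of reals as the image.* The space $Z$ was obtained by deleting $\aleph_1$ points from a compact space. The next result determines how many points are needed when that compact space is the Cantor set.

PROPOSITION 1. *The least size of a set $R\subset C$ such that $C\setminus R$ is not Prohorov is $\operatorname{cov}(\mathcal M)$.*

Combining such a set with a suitable replacement for Hausdorff's gap gives a counterexample in which both spaces are metrizable.

THEOREM 2. *Assume that*
$$\operatorname{cov}(\mathcal M)=\aleph_1,\qquad\text{or}\qquad\operatorname{cov}(\mathcal M)<\mathfrak b,\qquad\text{or}\qquad\operatorname{cov}(\mathcal M)=\mathfrak d.$$
*Then some metrizable Prohorov space has an open continuous map onto a non-Prohorov subspace of $C$.*

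The hypothesis holds if $\mathfrak d\le\aleph_2$, and so whenever $\mathfrak c\le\aleph_2$. It also holds if $\mathfrak b=\mathfrak d$. The only case left undecided is $\max(\aleph_2,\mathfrak b)\le\operatorname{cov}(\mathcal M)<\mathfrak d$.

4.2. *A set of reals as the domain.* The hypothesis of the next theorem follows from the continuum hypothesis and from Martin's axiom.

THEOREM 3. *Assume that $\operatorname{add}(\mathcal N)=\mathfrak c$. Then some Prohorov subspace of $C$ has an open continuous map onto a non-Prohorov subspace of $C$.*

By the proof of Corollary 1, the domain is a separable metrizable Prohorov space that is not consonant.

4.3. *Arbitrary images.* If the domain need not be first countable, there is no restriction on the image, and the argument is much easier. It uses the simple behavior of measures on spaces whose countable subsets are closed [compare Wheeler (1973)].

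PROPOSITION 2. *Every space is an open continuous image of a Prohorov space in which all compact sets are finite.*

## APPENDIX: PROOFS

LEMMA A.1. *The projection of the unfolding of $(Z_j)_{j\in J}$ to $Z$ is continuous, open and surjective.*

PROOF. Continuity is clear. Let $s$ be a finite sequence in $J$, let $[s]\subset J^\omega$ be the set of its extensions, and let $V\subset Z$ be open. Given $z\in V$, choose $j$ with $z\in Z_j$, and let $x$ be $s$ followed by $j,j,\ldots$. Then $\sup x\ge j$, so $(x,z)\in X$. Thus $([s]\times V)\cap X$ projects onto $V$. $\square$

LEMMA A.2. *A metrizable space is Prohorov if all its closed separable subspaces are Prohorov.*

PROOF. Let $\mathcal K$ be a compact set of Radon probability measures on the space. By (F3), it has a countable dense subset. Each member of that subset is carried by a $\sigma$-compact set, so all of them are carried by one closed separable set $F$. By (F1), every member of $\mathcal K$ is carried by $F$. By (F2), $\mathcal K$ is compact in $P(F)$, and so it is uniformly tight. $\square$

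PROOF OF THEOREM 1. The projection is continuous, open and surjective by Lemma A.1.

*Step 1: $Z$ is not Prohorov.* Let
$$\mathcal K=\{\mu\in P(K):\mu(\{\beta\}\times[k,\infty])\le1/k\text{ for all }\beta<\omega_1\text{ and }1\le k<\infty\}.$$
The sets $\{\beta\}\times[k,\infty]$ are clopen, so $\mathcal K$ is compact.

Let $\mu\in\mathcal K$. Only countably many $K_\beta$ have positive measure. Every compact subset of the union of the remaining $K_\beta$ is covered by finitely many of them, so that union is null. Every point $(\beta,\infty)$ is also null. Hence $\mu$ is carried by the union of $C$ and a countable subset of $Z$. By (F2), $\mathcal K$ is a compact subset of $P(Z)$.

Let $A\subset Z$ be compact. Each $K_\beta\cap Z$ is closed and discrete in $Z$, so it meets $A$ in a finite set. Hence there is an integer $k\ge1$ such that $(\beta,k)\notin A$ for uncountably many $\beta$. Let $\mu$ be the uniform distribution on $k$ of these points. The set $\{\beta\}\times[l,\infty]$ has measure at most $1/k$ if $l\le k$, and measure zero if $l>k$. So $\mu\in\mathcal K$, while $\mu(A)=0$. Thus $\mathcal K$ is not uniformly tight.

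*Step 2: $X$ is metrizable.* Define $g_\beta:K\to[0,2]$ to be zero outside $K_\beta$, with $g_\beta(\beta,k)=1+2^{-k}$ and $g_\beta(\beta,\infty)=1$. This function is continuous, and it is injective on $\pi^{-1}(t_\beta)=\{t_\beta\}\cup K_\beta$.

For each $\alpha<\omega_1$, fix a surjection $e_\alpha:\omega\to\{\beta:\beta\le\alpha\}$. Define
$$\Phi(x,z)=\Bigl(x,\ \pi(z),\ \bigl(g_{e_{x(n)}(i)}(z)\bigr)_{n,i\in\omega}\Bigr).$$
Since $x(n)$ is a locally constant function of $x$, this is a continuous map from $X$ into the metrizable space $\omega_1^\omega\times C\times[0,2]^{\omega\times\omega}$.

Suppose that $\Phi(x_m,z_m)\to\Phi(x,z)$. Then $x_m\to x$. Let $z'$ be a cluster point of $(z_m)$ in $K$, so that $\pi(z')=\pi(z)$. If $\pi(z)$ is none of the points $t_\beta$, then $z'=z$.

Suppose instead that $\pi(z)=t_\beta$. By (2.1) and (3.1), $\beta<\sup x$. So $\beta=e_{x(n)}(i)$ for some $n$ and $i$. Since $x_m(n)=x(n)$ for large $m$, we have $g_\beta(z_m)\to g_\beta(z)$. Thus $g_\beta(z')=g_\beta(z)$, and again $z'=z$.

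As $K$ is compact, it follows that $(x_m,z_m)\to(x,z)$. Constant sequences show that $\Phi$ is injective. Its inverse is sequentially continuous on a metrizable space, and hence continuous. So $\Phi$ is an embedding.

*Step 3: Closed separable subspaces of $X$ are Polish.* Such a subspace is contained in $X_\delta=X\cap(\delta^\omega\times Z)$ for some countable ordinal $\delta$. The complement of $X_\delta$ in $\delta^\omega\times K$ is
$$\bigcup_{\alpha\le\delta}\bigl(\{x\in\delta^\omega:\sup x\le\alpha\}\times\pi^{-1}(T_\alpha)\bigr)\ \cup\ \bigcup_{\beta<\delta}\bigl(\delta^\omega\times\{(\beta,\infty)\}\bigr).$$
Indeed, since the $T_\alpha$ decrease, the first union consists of the pairs with $\pi(z)\in T_{\sup x}$. By (2.1), it already contains all pairs $(x,(\beta,\infty))$ with $\beta\ge\delta$.

This complement is an $F_\sigma$ set. So $X_\delta$ is a $G_\delta$ subset of the Čech-complete space $\delta^\omega\times K$, and is itself Čech-complete. A metrizable Čech-complete space is completely metrizable [Engelking (1989), Theorem 4.3.26]. Hence closed separable subspaces of $X_\delta$ are Polish.

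By Prohorov's theorem and Lemma A.2, $X$ is Prohorov. $\square$

PROOF OF COROLLARY 1. By Bouziad's theorem and Theorem 1, $Z$ is not consonant. It remains to recall why an open continuous surjection $f:X\to Z$ preserves consonance.

Suppose that $X$ is consonant. Let $\mathcal H$ be a Scott open family in $Z$, and let $V\in\mathcal H$. The family of open $U\subset X$ with $f(U)\in\mathcal H$ is Scott open and contains $f^{-1}(V)$. Choose a compact $A\subset f^{-1}(V)$ whose open neighborhoods all belong to this family. Then $f(A)$ is a compact subset of $V$ whose open neighborhoods all belong to $\mathcal H$. $\square$

Let $L$ be a compact metrizable space. Call $R\subset L$ *removable* if the following holds. For every $\varepsilon>0$ and every compact $\mathcal K\subset P(L)$ whose members vanish on all compact subsets of $R$, there is an open $U\supset R$ with $\mu(U)\le\varepsilon$ for all $\mu\in\mathcal K$.

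LEMMA A.3. (a) *If $R$ is removable, then $L\setminus R$ is Prohorov.*

(b) *A countable union of removable sets is removable.*

(c) *A union of fewer than $\operatorname{cov}(\mathcal M)$ compact sets is removable.*

PROOF. For (a), apply (F2) and use the compact set $L\setminus U$. For (b), cover the $n$th set with error $\varepsilon2^{-n-1}$.

Part (c) adapts the usual proof that sets of size less than $\operatorname{cov}(\mathcal M)$ have Rothberger's property. Fix $\mathcal K$ and $\varepsilon$. Let $\mathcal V$ be a countable base of $L$ that contains $\varnothing$ and is closed under finite unions. Put
$$\mathcal V_n=\{V\in\mathcal V:\mu(V)\le\varepsilon2^{-n-1}\text{ for all }\mu\in\mathcal K\}.$$

Let $F$ be one of the given compact sets. The measures of the closed $1/m$-neighborhoods of $F$ are upper semicontinuous functions on $\mathcal K$ that decrease to zero. By Dini's theorem, they do so uniformly. Hence every $\mathcal V_n$ has a member containing $F$.

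Give each $\mathcal V_n$ the discrete topology. The sequences $(V_n)$ with $F\subset V_n$ for some $n$ form a dense open subset of the nonempty Polish space $\prod_n\mathcal V_n$. Fewer than $\operatorname{cov}(\mathcal M)$ dense open sets have a common point $(V_n)$. Take $U=\bigcup_nV_n$. $\square$

In the next two lemmas, and in the proof of Theorem 2, $\kappa=\operatorname{cov}(\mathcal M)$. We use three published results.

- There is a family $\mathcal G\subset\omega^\omega$ of size $\kappa$ such that every $p\in\omega^\omega$ differs from some $g\in\mathcal G$ at all but finitely many arguments [Bartoszyński (1987)].
- There is a *universally null* subset of $C$ of size $\kappa$, that is, a subspace with no nonzero finite Borel measure that vanishes on points. Grzegorek (1980) gives one whose size is the least size of a nonnull set, and that cardinal is at least $\kappa$.
- The cofinality of $\kappa$ is uncountable [Miller (1982)].

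LEMMA A.4. *Let $L_0=(\omega+1)^\omega\times C$. There are points $r_\alpha\in L_0$, $\alpha<\kappa$, with the following property. For every compact metrizable $L_1$ and all points $q_\alpha\in L_1$, the complement of $R=\{(r_\alpha,q_\alpha):\alpha<\kappa\}$ in $L_0\times L_1$ is not Prohorov.*

PROOF. Let $S$ be the countable set of finite sequences in $\omega$. Regard the members of $\mathcal G$ as functions on $S$, close $\mathcal G$ under finite modifications, and list it as $(g_\alpha)_{\alpha<\kappa}$. Define $y_\alpha\in\omega^\omega$ recursively by $y_\alpha(n)=g_\alpha(y_\alpha|n)$. Then for every $p:S\to\omega$ there is an $\alpha$ such that
$$y_\alpha(n)\ne p(y_\alpha|n)\qquad\text{for all }n.\tag{A.1}$$
Let $u_\alpha$, $\alpha<\kappa$, be distinct points of a universally null subset of $C$, and put $r_\alpha=(y_\alpha,u_\alpha)$.

Write $L'=C\times L_1$. For $s\in S$, let $[s]$ be the clopen set of its extensions in $(\omega+1)^\omega$. The set
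$$\mathcal K=\{\mu\in P((\omega+1)^\omega\times L'):\mu([s]\times L')\le2^{-|s|}\text{ for all }s\in S\}$$
is compact.

Each $\mu\in\mathcal K$ vanishes on the points of $R$. If $R$ had positive outer measure, the trace of $\mu$ on $R$ would be a nonzero Borel measure vanishing on points. So would its image under the continuous injection $(y_\alpha,u_\alpha,q_\alpha)\mapsto u_\alpha$, which is impossible. Thus $R$ is $\mu$-null. By (F2), $\mathcal K$ is a compact set of Radon measures on the complement of $R$.

Let $U\supset R$ be open. It suffices to show that $\sup_{\mu\in\mathcal K}\mu(U)=1$. The projection $V$ of $U$ to $(\omega+1)^\omega$ is open and contains every $y_\alpha$.

Call a probability measure $\nu$ on $[s]$ *admissible at $s$* if $\nu([u])\le2^{|s|-|u|}$ for all $u\in S$ extending $s$. The point mass at $s$ followed by $\infty,\infty,\ldots$ is an example. Let $v(s)$ be the supremum of $\nu(V)$ over the measures admissible at $s$.

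For distinct $i,j\in\omega$, the average of measures admissible at the one-step extensions $si$ and $sj$ is admissible at $s$. Hence
$$v(s)\ge\tfrac12\bigl(v(si)+v(sj)\bigr).$$
So at most one $i$ satisfies $v(si)>v(s)$. Let $p(s)$ be this $i$, or $0$ if there is none.

Choose $\alpha$ as in (A.1). Then $v(y_\alpha|n)$ is nonincreasing in $n$. For large $n$ we have $[y_\alpha|n]\subset V$, and so $v(y_\alpha|n)=1$. Therefore $v(\varnothing)=1$.

Finally, $U$ is a countable union of open rectangles. So there is a countably valued Borel map $l:(\omega+1)^\omega\to L'$ with $(y,l(y))\in U$ for all $y\in V$. If $\nu$ is admissible at $\varnothing$, its image under $y\mapsto(y,l(y))$ belongs to $\mathcal K$ and gives $U$ measure at least $\nu(V)$. $\square$

PROOF OF PROPOSITION 1. By Lemma A.3, deleting fewer than $\operatorname{cov}(\mathcal M)$ points from $C$ leaves a Prohorov space. For the other inequality, apply Lemma A.4 with $L_1$ a singleton, noting that $L_0$ is homeomorphic to $C$. $\square$

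LEMMA A.5. *Under the hypothesis of Theorem 2, there are a zero-dimensional compact metrizable space $L_1$, an index set $J$, a decreasing family $(E_j)_{j\in J}$ of subsets of $L_1$, and points $q_\alpha\in L_1$, $\alpha<\kappa$, such that:*

(i) $\bigcap_jE_j=\varnothing$;

(ii) *for each $j$, there are fewer than $\kappa$ indices $\alpha$ with $q_\alpha\notin E_j$;*

(iii) *$D\times E_j$ is removable in $M\times L_1$ whenever $M$ is compact metrizable and $D\subset M$ is closed.*

PROOF. By Lemma A.3, condition (iii) is automatic if $E_j$ is an $F_\sigma$ set.

*Case 1: $\kappa=\aleph_1$.* Take $L_1=C$, $J=\omega_1$, $E_\alpha=T_\alpha$ and $q_\alpha=t_\alpha$, as in Section 2.2.

*Case 2: $\kappa<\mathfrak b$.* We use the classical construction of a gap in $\omega^\omega$. Write $<^*$ for eventual strict inequality. Choose a $<^*$-increasing sequence $(f_\alpha)_{\alpha<\kappa}$, and call $g$ a *bound* if $f_\alpha\le^*g$ for all $\alpha$. The sequence and a bound exist because $\kappa<\mathfrak b$. If $g$ is a bound, then $\max(g-1,0)$ is a bound that is $<^*g$.

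Construct a $<^*$-decreasing sequence of bounds $(g_\gamma)_{\gamma<\lambda}$, continuing for as long as possible. Then $\lambda$ is a limit ordinal, and no bound is $\le^*g_\gamma$ for all $\gamma<\lambda$.

Suppose that $(\gamma_k)_{k\in\omega}$ were cofinal in $\lambda$. Put $h_k=\min_{i\le k}g_{\gamma_i}$, and choose $m_\alpha(k)$ so that $f_\alpha(n)\le h_k(n)$ for all $n\ge m_\alpha(k)$. Since $\kappa<\mathfrak b$, some strictly increasing $m$ satisfies $m_\alpha\le^*m$ for every $\alpha$. A function equal to $h_k$ on $[m(k),m(k+1))$ for each $k$ is then a bound that is $\le^*g_\gamma$ for every $\gamma$. This contradiction shows that $\lambda$ has uncountable cofinality.

Now take $J=\kappa\times\lambda$, $L_1=\prod_n\{0,\ldots,g_0(n)\}$, $q_\alpha=\min(f_\alpha,g_0)$ and
$$E_{(\alpha,\gamma)}=\{h\in L_1:f_\alpha\le^*h\le^*g_\gamma\}.$$
These are decreasing $F_\sigma$ sets with empty intersection, and $q_\beta\in E_{(\alpha,\gamma)}$ whenever $\beta\ge\alpha$.

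*Case 3: $\kappa=\mathfrak d$.* Let $Q=\{c_0,c_1,\ldots\}\subset C$. Every open superset of $Q$ contains a union of cylinders $\bigcup_i[c_i|f(i)]$ for some $f\in\omega^\omega$. There is a family of $\mathfrak d$ functions that is cofinal for pointwise domination. So $Q$ has $\kappa$ open supersets $U(Q,\xi)$, $\xi<\kappa$, such that every open superset of $Q$ contains one of them.

We choose pairwise disjoint countable dense sets $Q_\beta\subset C$, $\beta<\kappa$, by recursion, so that
$$Q_\beta\subset U(Q_\alpha,\xi)\qquad\text{for all }\alpha,\xi<\beta.$$
At step $\beta$ we must avoid fewer than $\operatorname{cov}(\mathcal M)$ meager sets. The remaining points are dense, so the choice is possible.

Take $L_1=C$, $J=\kappa$, $E_\alpha=\bigcup_{\beta\ge\alpha}Q_\beta$ and any $q_\alpha\in Q_\alpha$. Conditions (i) and (ii) are clear.

For (iii), fix $\varepsilon>0$ and a compact $\mathcal K$ whose members vanish on the compact subsets of $D\times E_\alpha$. The $\sigma$-compact set $D\times Q_\alpha$ has an open neighborhood $U$ with $\mu(U)\le\varepsilon/2$ for all $\mu\in\mathcal K$. The set $V=\{c\in C:D\times\{c\}\subset U\}$ is open and contains $Q_\alpha$, so it contains some $U(Q_\alpha,\xi)$. Thus $V$ contains $Q_\beta$ for all $\beta>\max(\alpha,\xi)$, and $E_\alpha\setminus V$ has fewer than $\kappa$ points.

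By Lemma A.3(c), $D\times(E_\alpha\setminus V)$ has an open neighborhood of measure at most $\varepsilon/2$ for all $\mu\in\mathcal K$. Its union with $U$ covers $D\times E_\alpha$. $\square$

PROOF OF THEOREM 2. Take the objects given by Lemmas A.4 and A.5, and put
$$L=L_0\times L_1,\qquad R=\{(r_\alpha,q_\alpha):\alpha<\kappa\},\qquad R_j=R\cup(L_0\times E_j).$$
The space $L$ is homeomorphic to $C$, and $Z=L\setminus R$ is not Prohorov. By (i), the sets $Z_j=L\setminus R_j$ increase to $Z$. Their unfolding $X$ is metrizable, and it maps openly onto $Z$ by Lemma A.1.

Every closed separable subspace of $X$ is contained in $X_B=X\cap(B^\omega\times L)$ for some countable $B\subset J$. By Lemma A.2, it suffices to prove that $X_B$ is Prohorov.

A countable set of ordinals has only countably many suprema of subsets. So $B^*=\{\sup x:x\in B^\omega\}$ is countable. Let $M$ be a metrizable compactification of the Polish space $B^\omega$. Then $M\setminus B^\omega$ is $\sigma$-compact.

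For $j\in B^*$, the set $\{x\in B^\omega:\sup x\le j\}$ is closed in $B^\omega$. Let $D_j$ be its closure in $M$. Since the $R_j$ decrease,
$$(M\times L)\setminus X_B=\bigl((M\setminus B^\omega)\times L\bigr)\cup\bigcup_{j\in B^*}(D_j\times R_j).$$
By (ii), $D_j\times R_j$ is the union of $D_j\times L_0\times E_j$ and fewer than $\kappa$ compact sets. By (iii) and Lemma A.3, the displayed set is removable, and $X_B$ is Prohorov. $\square$

PROOF OF THEOREM 3. The hypothesis implies that $\operatorname{cov}(\mathcal M)=\mathfrak c$. It also implies that, for every Borel probability measure on a compact metrizable space, the null sets and the measurable sets are closed under unions of fewer than $\mathfrak c$ members.

*Step 1: The image.* Let $\lambda$ be the fair coin-tossing measure on $C$, let $L=C\times C$, and let $m=\lambda\times\lambda$. List the $m$-null Borel sets as $(N_\xi)_{\xi<\mathfrak c}$ and the compact sets of positive $m$-measure as $(A_\xi)_{\xi<\mathfrak c}$. Form $R$ by choosing one point from each set $A_\xi\setminus\bigcup_{\eta\le\xi}N_\eta$.

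This is the usual construction of a generalized Sierpiński set. The set $R$ meets every compact set of positive measure, and it meets every null set in fewer than $\mathfrak c$ points. Let $Z=L\setminus R$.

As in Davies (1971), consider the measures on vertical lines, $\delta_a\times\lambda$ for $a\in C$. Each vertical section of $R$ has fewer than $\mathfrak c$ points, and so is $\lambda$-null. These measures therefore form a compact subset of $P(Z)$. By Fubini's theorem, a compact set of measure at least $1/2$ for all of them has positive $m$-measure, and so meets $R$. Hence $Z$ is not Prohorov.

*Step 2: The domain.* Let $p:L\times C\to L$ be the projection. By a recursion of length $\mathfrak c$, we declare certain compact subsets of $L\times C$ *included* and others *excluded*. Each stage adds at most countably many sets and preserves the following conditions.

1. If $S$ is included, then $p(S)\subset Z$ and $m(p(S))=0$.
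2. If $F$ is excluded, then its projection to the last factor $C$ is nowhere dense.
3. No included set meets an excluded set.

There is one stage for each pair $(z,V)$, with $z\in Z$ and $V\subset C$ nonempty and clopen. There is also one stage for each compact $\mathcal K\subset P(L\times C)$. This makes $\mathfrak c$ stages in all, and before any given stage fewer than $\mathfrak c$ sets have been declared.

At the stage for $(z,V)$, choose $w\in V$ outside the last-factor projections of all excluded sets. This is possible by condition 2, since $\operatorname{cov}(\mathcal M)=\mathfrak c$. Include $\{(z,w)\}$.

At the stage for $\mathcal K$, let $S^*$ be the union of the sets included so far. It is measurable for every Borel probability measure. There are two cases.

*Case (a): some $\mu\in\mathcal K$ has $\mu(S^*)<1$.* Choose a countable dense $D\subset C$ with $\mu(L\times D)=0$. Then choose a compact $F$ with $\mu(F)>0$ that is disjoint from $S^*\cup(L\times D)$, and exclude it. Its last-factor projection is compact and misses $D$, so condition 2 holds.

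*Case (b): $\mu(S^*)=1$ for every $\mu\in\mathcal K$.* By condition 1, $p(S^*)$ is contained in an $m$-null $G_\delta$ set $N$. Let $W$ be the union of the excluded sets, the set $(L\setminus N)\times C$, and the set $(R\cap N)\times C$. Then $W$ is disjoint from $S^*$, and it is a union of fewer than $\mathfrak c$ compact sets.

By Lemma A.3(c), for each $n\ge1$ there is a compact $S_n$ disjoint from $W$ with $\mu(S_n)\ge1-1/n$ for all $\mu\in\mathcal K$. Include all the sets $S_n$. Condition 1 holds because $p(S_n)\subset N\setminus R$.

*Step 3: Verification.* Let $X$ be the union of all included sets. It is a subspace of $L\times C$, which is homeomorphic to $C$. We have $p(X)\subset Z$, and the section of $X$ over each $z\in Z$ is dense in $C$. Hence
$$p\bigl((U\times V)\cap X\bigr)=U\cap Z$$
for every open $U\subset L$ and nonempty open $V\subset C$. So $p$ maps $X$ openly onto $Z$.

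Let $\mathcal K\subset P(X)$ be compact. By (F2), it was treated at some stage. Case (a) did not occur there, because excluded sets are disjoint from $X$. So the sets $S_n$ of Case (b) show that $\mathcal K$ is uniformly tight in $X$. $\square$

PROOF OF PROPOSITION 2. Given a space $Z$, let $T$ be the set of eventually constant functions $t:\omega_1\to Z$, and let $\ell(t)$ be the eventual value of $t$. Give $T$ the topology whose basic clopen sets prescribe the restriction of $t$ to a countable ordinal. Every countable subset of $T$ is closed.

Let $X=\{(t,\ell(t)):t\in T\}\subset T\times Z$. Every nonempty basic open subset of $T$ contains functions with any given eventual value. So the projection of $X$ to $Z$ is open and surjective.

Since $X$ maps continuously and injectively to $T$, every countable subset of $X$ is closed, and hence also discrete. It follows that the compact subsets of $X$ are finite.

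Suppose that a compact $\mathcal K\subset P(X)$ is not uniformly tight. Then, for some $\varepsilon>0$, we can recursively choose $\mu_k\in\mathcal K$ and pairwise disjoint finite sets $F_k$ with $\mu_k(F_k)>\varepsilon$. Let $\mu\in\mathcal K$ be a cluster point of $(\mu_k)$. The sets $\bigcup_{k\ge n}F_k$ are closed, so by (F1) each has $\mu$-measure at least $\varepsilon$. But they decrease to the empty set, a contradiction. $\square$

## REFERENCES

Bartoszyński, T. (1987). Combinatorial aspects of measure and category. *Fund. Math.* **127** 225–239.

Bartoszyński, T. and Judah, H. (1995). *Set Theory: On the Structure of the Real Line.* A K Peters, Wellesley, MA.

Bogachev, V. I. (2007). *Measure Theory* **II**. Springer, Berlin.

Bogachev, V. I. and Kolesnikov, A. V. (2002). Open mappings of probability measures and the Skorokhod representation theorem. *Theory Probab. Appl.* **46** 20–38.

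Bouziad, A. (1996). Borel measures in consonant spaces. *Topology Appl.* **70** 125–132.

Davies, R. O. (1971). A non-Prokhorov space. *Bull. London Math. Soc.* **3** 341–342.

Debs, G. (1988). Espaces héréditairement de Baire. *Fund. Math.* **129** 199–206.

Eifler, L. Q. (1976). Open mapping theorems for probability measures on metric spaces. *Pacific J. Math.* **66** 89–97.

Engelking, R. (1989). *General Topology*, 2nd ed. Heldermann, Berlin.

Grzegorek, E. (1980). Solution of a problem of Banach on σ-fields without continuous measures. *Bull. Acad. Polon. Sci. Sér. Sci. Math.* **28** 7–10.

Gutev, V. and Valov, V. (2009). Sections, selections and Prohorov's theorem. *J. Math. Anal. Appl.* **360** 377–379.

Hausdorff, F. (1936). Summen von $\aleph_1$ Mengen. *Fund. Math.* **26** 241–255.

Kechris, A. S. (1995). *Classical Descriptive Set Theory.* Springer, New York.

Krupski, M. (2020). Games and hereditary Baireness in hyperspaces and spaces of probability measures. arXiv:2004.02013.

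Miller, A. W. (1982). The Baire category theorem and cardinals of countable cofinality. *J. Symbolic Logic* **47** 275–288.

Preiss, D. (1973). Metric spaces in which Prohorov's theorem is not valid. *Z. Wahrsch. Verw. Gebiete* **27** 109–116.

Prohorov, Yu. V. (1956). Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.* **1** 157–214.

Stone, A. H. (1963). On σ-discreteness and Borel isomorphism. *Amer. J. Math.* **85** 655–666.

Topsøe, F. (1974). Compactness and tightness in a space of measures with the topology of weak convergence. *Math. Scand.* **34** 187–210.

Wheeler, R. F. (1973). The strict topology for P-spaces. *Proc. Amer. Math. Soc.* **41** 466–472.
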